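\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}
\setenumerate{label={\normalfont(\roman*)}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[Presburger arithmetic with the sequence of primes]{Undecidability of the $\exists\exists\forall$ fragment of Presburger arithmetic with the $n$-th prime function}
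\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that every recursively enumerable set can be defined from addition, order and the $n$-th prime function using two existential quantifiers followed by one bounded universal quantifier. In particular, the $\exists^*\forall^*$ fragment of the corresponding theory is undecidable, as predicted by Nieuwveld.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}
There are two standard ways of adding the primes to Presburger arithmetic, the decidable first-order theory of $(\NN;+)$. One can add a predicate $\PP$ for the set of primes, or a symbol $\pr$ for the function that sends $n$ to the $n$-th prime. Bateman, Jockusch and Woods \cite{BJW} deduced from Dickson's conjecture that multiplication is definable in $(\NN;+,\PP)$, so that both theories are undecidable. The problem of finding unconditional proofs is discussed by B\`es \cite{Bes} and by C\'egielski, Richard and Vsemirnov \cite{CRV}. It was recently solved by Nieuwveld \cite{Nie}, who showed that both theories are undecidable and that $(\NN;+,\pr)$ defines multiplication.

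Once a theory is known to be undecidable, one asks how many quantifier alternations this takes. For the ring language, Davis \cite{Dav} showed that every recursively enumerable set has a definition with just one universal quantifier, which is moreover bounded. This was an early step towards the solution of Hilbert's tenth problem. For Presburger arithmetic with predicates for the powers of $2$ and of $3$, whose undecidability is due to Hieronymi and Schulz \cite{HS}, Reid \cite{Reid} has just shown that the prefix $\exists^*\forall^*$ suffices.

For the primes, the best result so far needs three blocks of quantifiers: the $\exists^*\forall^*\exists^*$ fragments of both theories are undecidable \cite{Nie}. The last block arises because the sentences refer to consecutive elements of a definable set. The following expectation is recorded in \cite[Section 5]{Nie}, where the first part is also derived from Dickson's conjecture.

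\begin{conjecture}[Nieuwveld]\label{conj:N}
The $\exists^*\forall^*$ fragment of the first-order theory is undecidable for
\begin{enumerate}
\item\label{it:N:fun} the structure $(\NN;+,\pr)$;
\item\label{it:N:pred} the structure $(\NN;+,\PP)$.
\end{enumerate}
\end{conjecture}

\subsection{New results}
We prove part \ref{it:N:fun} of Conjecture \ref{conj:N} with only three quantifiers, and in the form of an analogue of Davis's theorem. Part \ref{it:N:pred} is not settled here. For it we obtain an unconditional result with one additional quantifier, and a conditional proof.

We use little information about the primes, so the results apply to many of their subsets. Call a set $A$ of primes \emph{dense} if
\[
\limsup_{x\to\infty}\frac{\abs{A\cap[1,x]}}{x/\log x}>0.
\]
The set of all primes is dense by Chebyshev's estimate. If $A=\{a_1<a_2<\cdots\}$, we let $f_A\colon\NN\to\NN$ be given by $f_A(n)=a_n$ for $n\geq1$ and $f_A(0)=0$. Thus $\pr=f_{\PP}$.

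\begin{alphatheorem}\label{thm:A}
For each recursively enumerable set $S\subseteq\NN^r$ there is a quantifier-free formula $\varphi(\vec z,m,n,i)$ in the language $\{0,1,<,+,f\}$ with the following property. If $A$ is any dense set of primes and $f$ is interpreted as $f_A$, then for all $\vec z\in\NN^r$,
\begin{equation}\label{eq:normal-form}
\vec z\in S\quad\Longleftrightarrow\quad(\exists\,m)\ (\exists\,n)\ (\forall\,i\leq f(m+1))\ \ \varphi(\vec z,m,n,i).
\end{equation}
In particular, the $\exists\exists\forall$ fragment of the theory of $(\NN;0,1,<,+,f_A)$ is undecidable.
\end{alphatheorem}

Since $\pr$ is computable, formulas of the shape \eqref{eq:normal-form} with $f=\pr$ define exactly the recursively enumerable sets.

The symbols $0$, $1$ and $<$ can be removed from an $\exists^*\forall^*$ sentence without leaving this prefix class. We replace $0$ and $1$ by existentially quantified variables $o$ and $e$, subject to
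\[
o+o=o,\qquad e\neq o,\qquad(\forall\,u,v)\ \bigl(u+v=e\Rightarrow u=o\vee v=o\bigr).
\]
After moving negations next to the atoms, we replace $\neg(x<y)$ by $y<x+e$, and then each atom $x<y$ by $(\forall\,u)\ y+u\neq x$. This gives Conjecture \ref{conj:N}\ref{it:N:fun} in its original language.

\begin{corollary}\label{cor:pr}
The $\exists^*\forall^*$ fragment of the theory of $(\NN;+,\pr)$ is undecidable.
\end{corollary}

The function $\pr$ allows one to do arithmetic with the indices of primes. Our second theorem shows that undecidability does not depend on this, and that it is enough to be able to pass from one prime to the next. Let $s_A(x)$ denote the least element of $A$ that is greater than $x$.

\begin{alphatheorem}\label{thm:B}
For each dense set of primes $A$, the $\exists\exists\exists\forall$ fragment of the theory of $(\NN;0,1,<,+,s_A)$ is undecidable.
\end{alphatheorem}

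This has consequences for the prime counting function $\pi$ and for the predicate $\PP$. In the second statement below, the two inner blocks have fixed lengths. In the construction for $\PP$ in \cite{Nie}, both are of unbounded length.

\begin{corollary}\label{cor:other}
\leavevmode
\begin{enumerate}
\item\label{it:other:pi} The $\exists^*\forall^*$ fragment of the theory of $(\NN;+,\pi)$ is undecidable.
\item\label{it:other:P} There is an integer $e$ such that the $\exists^3\forall^e\exists^1$ fragment of the theory of $(\NN;0,1,<,+,\PP)$ is undecidable.
\end{enumerate}
\end{corollary}

\subsection{Proof outline}
Following Nieuwveld \cite{Nie}, we store information in the difference between two runs of consecutive primes. Write $g_n=a_{n+1}-a_n$ and consider the sequence
\[
d(i)=g_{m+i}-g_{n+i}.
\]
In \cite{Nie}, a theorem of Hildebrand and Maier \cite{HM} and the pigeonhole principle are used to prescribe such differences approximately, which suffices to realise any given order type. We count individual gap vectors instead of boxes of them. As in \cite{HM}, the count rests on an upper bound sieve. The same pigeonhole argument then lets us prescribe any number of initial values of $d$ \emph{exactly}, up to a common factor $t$.

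We cannot choose $t$, but we can read it off from $d$ and use it in place of the constant $1$. Homogenising with respect to an unknown unit is a device also used in \cite[Section 2]{Kon}. It lets us write the run of a counter machine into $d$, with zeros separating the configurations as in \cite{KNO}. Since the values are exact, each step of the machine is checked by linear equations among boundedly many neighbouring terms of $d$, and one universal quantifier checks all the steps. This is carried out in Section \ref{sec:comp}.

To avoid a third existential quantifier, we let $d(0)$ bound the length of the run. This bound is also multiplied by $t$, so it reaches beyond the part of $d$ that we control. We therefore show that $t$ can be bounded in advance, and that $d$ can be kept non-zero for as long as we wish after the prescribed values. These facts are proved in Section \ref{sec:A}. In Section \ref{sec:B} we dispense with indices by arranging that corresponding primes in the two runs can be recognised from their positions.

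\subsection{Future directions}

\subsubsection{The predicate}
The last quantifier in Corollary \ref{cor:other}\ref{it:other:P} serves only to say that an interval contains a prime. We do not know how to remove it unconditionally. It can be removed if one is allowed to prescribe the exact positions of primes, as we show in Section \ref{ssec:Dickson}.

\begin{proposition}\label{prop:Dickson}
Dickson's conjecture implies Conjecture \ref{conj:N}\ref{it:N:pred}.
\end{proposition}

\subsubsection{Shorter prefixes}
Our argument needs one existential quantifier for each of the two runs, and a universal quantifier to inspect them. It gives no information on the following question.

\begin{question}
Is the existential fragment of the theory of $(\NN;0,1,<,+,\pr)$ decidable? What about the fragment with prefix $\exists\forall$?
\end{question}

\subsection*{Notation}
We put $\NN=\{0,1,2,\dots\}$ and $[H]=\{1,\dots,H\}$. A fragment with a given prefix consists of the true prenex sentences with that prefix, and a star stands for a block of arbitrary length. Inside formulas we use equations and inequalities between integer linear combinations of terms. They are turned into atomic formulas by moving negative contributions to the other side. The notation $X\ll_k Y$ means that $\abs{X}\leq CY$ for a constant $C$ depending only on $k$.

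\section{Computations}\label{sec:comp}

This section reduces halting to the existence of an integer sequence that satisfies local linear conditions. No primes are involved.

A \emph{counter machine} $\cM$ has states $1,\dots,Q$ and $\ell$ counters. For convenience, the counters hold positive integers. The state $Q$ is final, and each state $q<Q$ carries one instruction of one of the following two kinds:
\begin{itemize}
\item add $1$ to counter $j$ and go to state $q'$;
\item if counter $j$ equals $1$, go to state $q'$; otherwise subtract $1$ from it and go to state $q''$.
\end{itemize}
A \emph{configuration} is a vector $\vec c=(q,c_1,\dots,c_\ell)$ consisting of a state and the values of the counters. All its entries are positive. If $q<Q$, we write $\vec c^{\,+}$ for the next configuration. On input $\vec z\in\NN^r$, where $0\leq r\leq\ell$, the machine starts from
\[
(1,z_1+1,\dots,z_r+1,1,\dots,1),
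\]
and it \emph{halts} if it reaches the state $Q$. We use two classical facts \cite{Min}. Each recursively enumerable subset of $\NN^r$ is the set of inputs on which some counter machine halts. Also, it is undecidable whether a given machine with two counters halts on the empty input.

Let $\sigma(t,\vec u,\vec u')$, where $\vec u=(u_0,\dots,u_\ell)$ and $\vec u'=(u'_0,\dots,u'_\ell)$, be the disjunction over the states $q<Q$ of the following conditions. For an instruction of the first kind, the condition is
\[
u_0=qt\ \wedge\ u_0'=q't\ \wedge\ u_j'=u_j+t.
\]
For an instruction of the second kind, it is
\[
u_0=qt\ \wedge\ \bigl((u_j=t\wedge u_0'=q't\wedge u_j'=u_j)\vee(u_j\neq t\wedge u_0'=q''t\wedge u_j'=u_j-t)\bigr).
\]
In both cases we also require $u'_i=u_i$ for $i\notin\{0,j\}$. Then, for each integer $t\neq0$, each configuration $\vec c$ and each $\vec u'\in\ZZ^{\ell+1}$,
\begin{equation}\label{eq:step}
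\sigma(t,t\vec c,\vec u')\quad\Longleftrightarrow\quad\vec c\text{ is not final and }\vec u'=t\vec c^{\,+}.
\end{equation}

Fix an input $\vec z$, and put $Z=z_1+\dots+z_r+1$ and $w=\ell+2$. For a sequence $d\colon\NN\to\ZZ$, write
\[
\vec d(i)=\bigl(d(i+1),\dots,d(i+\ell+1)\bigr).
\]
Let $N\in\ZZ$. We call the pair $(d,N)$ a \emph{certificate for $\vec z$} if the following conditions hold with $t=d(1)$.
\begin{enumerate}[label={\normalfont($\mathsf{C}_{\arabic*}$)}]
\item\label{C1} We have $t\neq0$, $Z+1\leq N$, and $d(i+1)=d(i)+t$ for all $1\leq i<Z$.
\item\label{C2} We have $d(Z+1)=0$ and $\vec d(Z+1)=\bigl(t,d(z_1+1),\dots,d(z_r+1),t,\dots,t\bigr)$.
\item\label{C3} For all $1\leq i\leq N$, if $d(i)=0$ and $d(i+1)\neq Qt$, then
\[
i+w\leq N,\qquad d(i+w)=0,\qquad\sigma\bigl(t,\vec d(i),\vec d(i+w)\bigr).
\]
\end{enumerate}

\begin{proposition}\label{prop:cert}
Let $\cM$ be a counter machine and let $\vec z$ be an input.
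\begin{enumerate}
\item\label{it:cert:sound} If there is a certificate for $\vec z$, then $\cM$ halts on $\vec z$.
\item\label{it:cert:complete} If $\cM$ halts on $\vec z$, then there are $k\geq2$ and integers $v_1,\dots,v_{k-1}$ with $v_1=1$ such that $(d,N)$ is a certificate for $\vec z$ whenever, for some integer $t\neq0$,
\begin{equation}\label{eq:pattern}
N\geq k-1,\qquad d(i)=tv_i\quad(1\leq i<k),\qquad d(i)\neq0\quad(k\leq i\leq N).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\vec c_0,\vec c_1,\dots$ be the run of $\cM$ on $\vec z$, and put $i_j=Z+1+jw$.

For \ref{it:cert:sound}, let $(d,N)$ be a certificate. By \ref{C1} we have $d(i)=it$ for $1\leq i\leq Z$. Together with \ref{C2}, this shows that the conditions
\begin{equation}\label{eq:induction}
i_j\leq N,\qquad d(i_j)=0,\qquad\vec d(i_j)=t\vec c_j
\end{equation}
hold for $j=0$. Suppose that they hold for some $j$ and that $\vec c_j$ is not final. Since $t\neq0$, we have $d(i_j+1)\neq Qt$. Hence \ref{C3} and \eqref{eq:step} give \eqref{eq:induction} for $j+1$. The inequality $i_j\leq N$ fails for large $j$, so some $\vec c_j$ is final.

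For \ref{it:cert:complete}, let $\vec c_\tau$ be the final configuration, and let $(v_1,\dots,v_{k-1})$ be the concatenation
\[
(1,2,\dots,Z,\ 0,\vec c_0,\ 0,\vec c_1,\ \dots,\ 0,\vec c_\tau).
\]
Assume \eqref{eq:pattern}. Conditions \ref{C1} and \ref{C2} hold by construction. Configurations have positive entries, so the zeros of $d$ in $[N]$ are exactly $i_0,\dots,i_\tau$. At $i_j$ with $j<\tau$, the conclusion of \ref{C3} holds by \eqref{eq:step}. At $i_\tau$ its hypothesis fails, because $d(i_\tau+1)=Qt$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Setup}
Let $A=\{a_1<a_2<\cdots\}$ be a dense set of primes, and put $g_n=a_{n+1}-a_n$. Everything we need to know about $A$ is contained in the next statement. It is essential that $T$ is chosen before $K$.

\begin{proposition}\label{prop:runs}
Let $k\geq1$ and $\vec v=(v_0,\dots,v_{k-1})\in\ZZ^k$. There is an integer $T\geq1$ such that for each integer $K\geq k$ there are $m,n\geq1$ and $t\in[T]$ satisfying
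\begin{enumerate}
\item\label{it:runs:exact} $g_{m+i}-g_{n+i}=tv_i$ for $0\leq i<k$;
\item\label{it:runs:tail} $g_{m+i}\neq g_{n+i}$ for $k\leq i\leq K$;
\item\label{it:runs:large} $g_{m+i}\geq K$ and $g_{n+i}\geq K$ for $0\leq i<k$.
\end{enumerate}
\end{proposition}

We prove this in the next three subsections, and then deduce the theorem.

\subsection{Sieve bounds}
For an integer $u\geq1$, put
\[
\psi(u)=\prod_{p\mid u}\Bigl(1-\frac1p\Bigr)^{-1}.
\]
Clearly $\psi(u)\geq1$ and $\psi(uu')\leq\psi(u)\psi(u')$. If $u$ has $\omega$ distinct prime factors, then the $i$-th of them is at least $i+1$, so
\begin{equation}\label{eq:psi-max}
\psi(u)\leq\prod_{i=1}^{\omega}\frac{i+1}{i}=\omega+1\leq1+\log_2u.
\end{equation}
For each positive integer $s$ we also have
\begin{equation}\label{eq:psi-mean}
\sum_{u\leq U}\psi(u)^s\ll_s U.
\end{equation}
Indeed, $\psi(u)^s=\prod_{p\mid u}(1+\lambda_p)$ with $0\leq\lambda_p\ll_s1/p$. Expanding the product and summing over $u$ gives the upper bound $U\prod_p(1+\lambda_p/p)$, in which the product converges.

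For a finite set of integers $B$, let $E(B)$ be the product of the differences $b'-b$ over all pairs $b<b'$ in $B$.

\begin{lemma}\label{lem:sieve}
Let $j\geq2$ and $x\geq3$, and let $B\subseteq[0,x]$ be a set of $j$ integers. The number of positive integers $y\leq x$ such that $y+b$ is prime for all $b\in B$ is
\[
\ll_j\psi(E(B))^{j-1}\frac{x}{(\log x)^j}.
\]
\end{lemma}

\begin{proof}
Let $\rho(p)$ be the number of residue classes modulo $p$ that meet $B$. If $\rho(p)=p$ for some prime $p$, then $p\leq j$ and one of the primes $y+b$ equals $p$. In this case there are at most $j$ values of $y$, which is acceptable.

Otherwise, Selberg's upper bound sieve \cite[Theorem 5.7]{HR} bounds the number in question, uniformly in $B\subseteq[0,x]$, by a constant depending on $j$ times
\[
\frac{x}{(\log x)^j}\prod_p\Bigl(1-\frac{\rho(p)}p\Bigr)\Bigl(1-\frac1p\Bigr)^{-j}.
\]
If $p\nmid E(B)$, then $\rho(p)=j$ and the factor at $p$ is at most $1$ by Bernoulli's inequality. If $p\mid E(B)$, then $\rho(p)\geq1$ and the factor is at most $(1-1/p)^{1-j}$.
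\end{proof}

For a vector $\vec h=(h_0,\dots,h_{k-1})$ of positive integers, let
\[
B(\vec h)=\{0,\ h_0,\ h_0+h_1,\ \dots,\ h_0+\dots+h_{k-1}\}.
\]
The factor involving $\psi$ in Lemma \ref{lem:sieve} is bounded in mean square over these sets.

\begin{lemma}\label{lem:mean}
For all integers $k,H\geq1$ we have
\[
\sum_{\vec h\in[H]^k}\psi\bigl(E(B(\vec h))\bigr)^{2k}\ll_kH^k.
\]
\end{lemma}

\begin{proof}
The integer $E(B(\vec h))$ is the product of the $M=\binom{k+1}2$ sums $h_i+\dots+h_j$ with $0\leq i\leq j<k$. Bounding each factor $\psi(h_i+\dots+h_j)$ by the largest one, we get
\[
\psi\bigl(E(B(\vec h))\bigr)^{2k}\leq\sum_{0\leq i\leq j<k}\psi(h_i+\dots+h_j)^{2kM}.
\]
For fixed $i$ and $j$, the sum $h_i+\dots+h_j$ lies in $[kH]$, and it takes each value for at most $H^{k-1}$ vectors $\vec h$. The claim now follows from \eqref{eq:psi-mean}.
\end{proof}

\subsection{Popular gap vectors}
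Fix $\delta\in(0,1)$ such that
\begin{equation}\label{eq:dense}
\abs{A\cap[1,x]}\geq\frac{\delta x}{\log x}
\end{equation}
for arbitrarily large $x$. Let $K\geq k\geq1$, let $x$ satisfy \eqref{eq:dense}, and put
\[
L=\log x,\qquad H=\lceil4kL/\delta\rceil.
\]
Let $\cN$ be the set of $n\geq1$ such that
\begin{equation}\label{eq:def-N}
a_{n+K+1}\leq x,\qquad a_{n+k}-a_n\leq H,\qquad a_{n+K+1}-a_n\leq L^{3/2}.
\end{equation}
This set is partitioned into the sets
\[
\cN(\vec h)=\{n\in\cN:(g_n,\dots,g_{n+k-1})=\vec h\},\qquad\vec h\in[H]^k.
\]
We call $\vec h$ \emph{popular} if
\begin{equation}\label{eq:popular}
\abs{\cN(\vec h)}\geq\frac{\delta x}{4LH^k}.
\end{equation}

\begin{lemma}\label{lem:popular}
There is $\eta>0$, depending only on $k$ and $\delta$, such that at least $\eta H^k$ vectors are popular, provided that $x$ is large enough in terms of $K$, $k$ and $\delta$.
\end{lemma}

\begin{proof}
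For each $j\geq1$, the sum of $a_{n+j}-a_n$ over all $n$ with $a_{n+j}\leq x$ is at most $jx$, since each gap is counted at most $j$ times. We apply this with $j=k$ and $j=K+1$ to count the failures of the last two conditions in \eqref{eq:def-N}. For large $x$ we obtain
\[
\abs{\cN}\geq\frac{\delta x}L-(K+1)-\frac{kx}H-\frac{(K+1)x}{L^{3/2}}\geq\frac{\delta x}{2L}.
\]
The vectors that are not popular account for at most $\delta x/(4L)$ elements of $\cN$. Thus, if $\cH$ is the set of popular vectors, then
\[
\sum_{\vec h\in\cH}\abs{\cN(\vec h)}\geq\frac{\delta x}{4L}.
\]
If $n\in\cN(\vec h)$, then the $k+1$ numbers in $a_n+B(\vec h)$ are prime. Lemmas \ref{lem:sieve} and \ref{lem:mean} therefore give
\[
\sum_{\vec h\in[H]^k}\abs{\cN(\vec h)}^2\ll_k\frac{H^kx^2}{L^{2k+2}}.
\]
By the Cauchy--Schwarz inequality, $\abs{\cH}\gg_k\delta^2L^{2k}/H^k$. Since $H\leq5kL/\delta$, this is $\gg_{k,\delta}H^k$. None of the implied constants depends on $K$.
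\end{proof}

The next lemma says that a popular vector has a continuation that avoids any prescribed values.

\begin{lemma}\label{lem:tail}
Suppose that $x$ is large enough in terms of $K$, $k$ and $\delta$. Let $\vec h$ be popular, and let $\gamma_k,\dots,\gamma_K$ be positive integers not exceeding $L^{3/2}$. Then there is $n\in\cN(\vec h)$ with $g_{n+i}\neq\gamma_i$ for all $k\leq i\leq K$.
\end{lemma}

\begin{proof}
Fix $i$ with $k\leq i\leq K$. We count those $n\in\cN(\vec h)$ for which $g_{n+i}=\gamma_i$. For such $n$, put $u=a_{n+i}-a_n\leq L^{3/2}$. All elements of $a_n+B_u$ are prime, where
\[
B_u=B(\vec h)\cup\{u,u+\gamma_i\}\subseteq[0,2L^{3/2}].
\]
By \eqref{eq:psi-max}, we have $\psi(E(B_u))\ll_k\log L$.

If $i=k$, then $u=\max B(\vec h)$ is determined and $B_u$ has $k+2$ elements. If $i>k$, then $B_u$ has $k+3$ elements and there are at most $L^{3/2}$ possibilities for $u$. In either case, Lemma \ref{lem:sieve} shows that the number of $n$ being counted is
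\[
\ll_k\frac{x(\log L)^{k+2}}{L^{k+3/2}}.
\]
On the other hand, $\abs{\cN(\vec h)}\gg_{k,\delta}x/L^{k+1}$ by \eqref{eq:popular}. There are at most $K$ values of $i$, so for large $x$ they do not exclude all of $\cN(\vec h)$.
\end{proof}

\subsection{Two runs}

\begin{proof}[Proof of Proposition \ref{prop:runs}]
Let $\eta$ be as in Lemma \ref{lem:popular} and put $T=\lceil4/\eta\rceil$. Given $K$, take $x$ that satisfies \eqref{eq:dense} and is sufficiently large in terms of all the preceding data, including $\vec v$.

Let $\cH'$ be the set of popular vectors all of whose entries are at least $K$. At most $kKH^{k-1}$ vectors in $[H]^k$ have an entry below $K$, so $\abs{\cH'}\geq\eta H^k/2$. The translates
\[
\cH',\quad\cH'+\vec v,\quad\dots,\quad\cH'+T\vec v
\]
lie in a box containing at most $(H+T\max_i\abs{v_i})^k\leq2H^k$ integer points. The sum of their sizes is at least $(T+1)\eta H^k/2>2H^k$, so two of them intersect. Hence there are $\vec h\in\cH'$ and $t\in[T]$ with $\vec h+t\vec v\in\cH'$.

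Choose any $m\in\cN(\vec h+t\vec v)$. By \eqref{eq:def-N}, the numbers $\gamma_i=g_{m+i}$ with $k\leq i\leq K$ do not exceed $L^{3/2}$. Lemma \ref{lem:tail} gives $n\in\cN(\vec h)$ satisfying \ref{it:runs:tail}. Conditions \ref{it:runs:exact} and \ref{it:runs:large} follow from the choice of the two gap vectors.
\end{proof}

\subsection{The formula}
Let $S\subseteq\NN^r$ be recursively enumerable, and let $\cM$ be a counter machine that halts exactly on the inputs in $S$. For $m,n\in\NN$, put
\[
d(i)=\bigl(f(m+i+1)-f(m+i)\bigr)-\bigl(f(n+i+1)-f(n+i)\bigr).
\]
With $Z$, $w$, $\sigma$ and $\vec d$ as in Section \ref{sec:comp}, and with $t$ standing for $d(1)$, let $\varphi(\vec z,m,n,i)$ be the conjunction of the following four formulas:
\begin{align*}
&t\neq0\ \wedge\ Z+1\leq d(0);\\
&1\leq i<Z\ \Rightarrow\ d(i+1)=d(i)+t;\\
&d(Z+1)=0\ \wedge\ \vec d(Z+1)=\bigl(t,d(z_1+1),\dots,d(z_r+1),t,\dots,t\bigr);\\
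&\bigl(1\leq i\leq d(0)\ \wedge\ d(i)=0\ \wedge\ d(i+1)\neq Qt\bigr)\\
&\qquad\qquad\Rightarrow\ \bigl(i+w\leq d(0)\ \wedge\ d(i+w)=0\ \wedge\ \sigma(t,\vec d(i),\vec d(i+w))\bigr).
\end{align*}
Every argument of $f$ here is a sum of variables and a numeral, and every multiplication is by a fixed integer. Thus $\varphi$ is a quantifier-free formula of the required language. It does not depend on $A$.

Interpret $f$ as $f_A$. This function is non-negative and increasing, so $d(0)\leq f(m+1)$. Hence the formula $(\forall\,i\leq f(m+1))\ \varphi$ holds if and only if $(d,d(0))$ is a certificate for $\vec z$. By Proposition \ref{prop:cert}\ref{it:cert:sound}, the right-hand side of \eqref{eq:normal-form} implies that $\vec z\in S$.

Conversely, let $\vec z\in S$. Take $k$ and $v_1,\dots,v_{k-1}$ from Proposition \ref{prop:cert}\ref{it:cert:complete}, and put $v_0=k$. Let $T$ be given by Proposition \ref{prop:runs}, and apply that proposition with $K=Tk$. We obtain $m$, $n$ and $t\in[T]$ such that $d(i)=tv_i$ for $0\leq i<k$ and $d(i)\neq0$ for $k\leq i\leq K$. The number $N=d(0)=tk$ lies between $k$ and $K$, so \eqref{eq:pattern} holds and $(d,d(0))$ is a certificate. This proves \eqref{eq:normal-form}.

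Finally, take $S\subseteq\NN$ to be recursively enumerable but not recursive, and substitute numerals for the free variable in \eqref{eq:normal-form}. This reduces membership in $S$ to the $\exists\exists\forall$ fragment, and Theorem \ref{thm:A} is proved. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{Setup}
Let $A$ be a dense set of primes and write $s=s_A$. Let $\cM$ be a machine with two counters, run on the empty input. In the notation of Section \ref{sec:comp} we have $\ell=2$, $w=4$ and $Z=1$. We construct a sentence with three existential variables $y_0,b,c$ that is true exactly when $\cM$ halts.

Write $s^j$ for the $j$-th iterate of $s$, and put
\[
D(y)=\bigl(s(s(y)+c)-s(y+c)\bigr)-\bigl(s(y)-y\bigr),\qquad
\vec D(y)=\bigl(D(s(y)),D(s^2(y)),D(s^3(y))\bigr).
\]
Let $y_i$ abbreviate $s^i(y_0)$ and let $t$ abbreviate $D(y_1)$. The sentence is
\begin{equation}\label{eq:sentence}
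(\exists\,y_0)\ (\exists\,b)\ (\exists\,c)\ (\forall\,y)\ \ \theta,
\end{equation}
where $\theta$ is the conjunction of the following two formulas:
\begin{align*}
&t\neq0\ \wedge\ y_2\leq b\ \wedge\ D(y_2)=0\ \wedge\ \vec D(y_2)=(t,t,t);\\
&\bigl(y_0\leq y\ \wedge\ s(y)\leq b\ \wedge\ D(s(y))=0\ \wedge\ D(s^2(y))\neq Qt\bigr)\\
&\qquad\qquad\Rightarrow\ \bigl(s^5(y)\leq b\ \wedge\ D(s^5(y))=0\ \wedge\ \sigma(t,\vec D(s(y)),\vec D(s^5(y)))\bigr).
\end{align*}

Given $y_0,b,c$, put $d(i)=D(y_i)$, and let $N$ be the number of $i\geq1$ with $y_i\leq b$. As $y$ ranges over the integers $y\geq y_0$, the value $s(y)$ ranges over $y_1,y_2,\dots$. Therefore $(\forall\,y)\ \theta$ holds if and only if $(d,N)$ is a certificate. In particular, \eqref{eq:sentence} implies that $\cM$ halts.

\subsection{Matching the runs}
Suppose that $\cM$ halts. Take $k$ and $v_1,\dots,v_{k-1}$ from Proposition \ref{prop:cert}\ref{it:cert:complete}, and put $v_0=0$. Let $T$ be given by Proposition \ref{prop:runs}, put $V=T\sum_i\abs{v_i}$, and apply that proposition with $K=\max(k,2V+1)$.

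The resulting $m$ and $n$ are distinct, because $v_1=1$. After interchanging them and changing the sign of $t$ if necessary, we may assume that $m>n$. We then have $0<\abs{t}\leq T$, which suffices since \eqref{eq:pattern} allows $t$ to be negative. Put
\[
y_0=a_n,\qquad b=a_{n+k-1},\qquad c=a_m-a_n-V-1.
\]
Note that $c\geq g_n-V-1\geq0$. With these choices, $y_i=a_{n+i}$ and $N=k-1$.

For $1\leq i\leq k$ we have
\[
a_{m+i}-(y_i+c)=t(v_0+\dots+v_{i-1})+V+1\in[1,2V+1].
\]
Since $g_{m+i-1}\geq2V+1$, it follows that $a_{m+i-1}\leq y_i+c<a_{m+i}$. In other words,
\[
s(y_i+c)=a_{m+i}\qquad(1\leq i\leq k).
\]
Hence $d(i)=g_{m+i}-g_{n+i}=tv_i$ for $1\leq i<k$. The last condition in \eqref{eq:pattern} is vacuous, so $(d,N)$ is a certificate and \eqref{eq:sentence} is true. The sentence is computable from $\cM$, and Theorem \ref{thm:B} follows. \qed

\subsection{Changing the language}

\begin{proof}[Proof of Corollary \ref{cor:other}]
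Take $A=\PP$. Introduce a new universally quantified variable for each subterm of $\theta$ whose outermost symbol is $s$. Then \eqref{eq:sentence} becomes
\begin{equation}\label{eq:unnested}
(\exists\,y_0,b,c)\ (\forall\,y,u_1,\dots,u_J)\ \ \Bigl(\theta'\vee\bigvee_{j=1}^Js(\xi_j)\neq u_j\Bigr),
\end{equation}
where $s$ occurs neither in the quantifier-free formula $\theta'$ nor in the terms $\xi_j$. The list of these subterms is the same for all machines with two counters, so $J$ is an absolute constant.

For \ref{it:other:pi}, observe that $s(\xi)=u$ is equivalent to
\[
(\exists\,u')\ \bigl(u'+1=u\ \wedge\ \pi(u')=\pi(\xi)\ \wedge\ \pi(u)=\pi(\xi)+1\bigr).
\]
Its negation is universal, so \eqref{eq:unnested} is equivalent to an $\exists^*\forall^*$ sentence about $(\NN;0,1,<,+,\pi)$. We remove $0$, $1$ and $<$ as explained before Corollary \ref{cor:pr}.

For \ref{it:other:P}, observe that $s(\xi)\neq u$ is equivalent to
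\[
(\exists\,p)\ \bigl(u\leq\xi\ \vee\ \neg\PP(u)\ \vee\ (\xi<p<u\wedge\PP(p))\bigr).
\]
An existential quantifier distributes over a disjunction, so one variable $p$ serves for all $j$ in \eqref{eq:unnested}. This gives the claim with $e=J+1$.
\end{proof}

\subsection{The predicate under Dickson's conjecture}\label{ssec:Dickson}
Dickson's conjecture concerns finitely many linear polynomials with integer coefficients and positive leading coefficients. It asserts that they are simultaneously prime at infinitely many positive integers, provided that no prime divides all the values of their product.

\begin{proof}[Proof of Proposition \ref{prop:Dickson}]
We use the following standard consequence of the conjecture (cf.\ \cite{BJW}). If $U\in\NN$ and a non-empty set $F\subseteq\{0,\dots,U\}$ misses a residue class modulo every prime, then there is $x\in\NN$ with
\begin{equation}\label{eq:window}
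\{0\leq y\leq U:x+y\text{ is prime}\}=F.
\end{equation}
To see this, choose distinct primes $q_y>U$ for $y\in\{0,\dots,U\}\setminus F$. Let $R$ be their product, and choose $x'$ with $x'\equiv-y\pmod{q_y}$ for all these $y$. The product of the polynomials $RX+x'+h$ with $h\in F$ has no fixed prime divisor. We may take $x=RX+x'$ for any sufficiently large $X$ at which they are all prime.

Let $\cM$ be a machine with two counters. Our sentence has existential variables $x,x_0,x_1,x_2,t,M,b$. Let $G(y,\vec u)$ be the formula
\[
y\leq b\ \wedge\ \PP(x+y)\ \wedge\ \bigwedge_{i=0}^2\bigl(u_i<M\wedge\PP(x_i+y+u_i)\bigr).
\]
The sentence asserts that $t>0$, that $M>0$, that $G(0,(t,t,t))$ holds, and that
\[
(\forall\,y,\vec u,\vec u')\ \ G(y,\vec u)\wedge\sigma(t,\vec u,\vec u')\Rightarrow G(y+M,\vec u').
\]

Let $\vec c_0,\vec c_1,\dots$ be the run of $\cM$ on the empty input. If the sentence is true, then \eqref{eq:step} and induction give $G(jM,t\vec c_j)$ for as long as the run continues. This forces $jM\leq b$, so $\cM$ halts.

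Conversely, suppose that the run ends with $\vec c_\tau$, and write $\vec c_j=(c_{j,0},c_{j,1},c_{j,2})$. Put
\[
t=(\tau+1)!,\qquad M=t\Bigl(1+\max_{j,i}c_{j,i}\Bigr),\qquad b=\tau M.
\]
Each of the four sets
\[
\{jM:0\leq j\leq\tau\},\qquad\{jM+tc_{j,i}:0\leq j\leq\tau\}\quad(i=0,1,2)
\]
consists of $\tau+1$ multiples of $(\tau+1)!$, and so misses a residue class modulo every prime. Let $x,x_0,x_1,x_2$ realise these sets as in \eqref{eq:window}, with $U=b+M$. Then $G(y,\vec u)$ holds exactly for the pairs $(jM,t\vec c_j)$ with $0\leq j\leq\tau$, and the sentence is true by \eqref{eq:step}. Removing $0$, $1$ and $<$ as before completes the proof.
\end{proof}

\end{document}
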